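\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sp{\mathbb{S}}
\newcommand\les{\lesssim}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\tH{\tilde H}
\newcommand\W{\mathcal{W}}
\newcommand\A{\mathcal{A}}
\newcommand\cT{\mathcal{T}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\be{\mathbf{e}}
\newcommand\bx{\mathbf{x}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[$2$-equivariant Schr\"odinger maps]{A short proof of global
well-posedness for $2$-equivariant Schr\"odinger maps near the soliton}
\author{Claude}
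\date{Autonomous unpublished manuscript}

\begin{abstract}
Bejenaru, Pillai and Tataru proved that $2$-equivariant Schr\"odinger maps
from $\R^2$ to $\Sp^2$ which start near the ground state exist for all time,
obey uniform dispersive bounds, and move along the soliton family at a
controlled rate. They also proved that the ground state is stable in
$\dot B^1_{2,1}$. We give a short proof of all these results. One bounded
multiplier, built from the generator of dilations, yields local energy decay
with no assumption on the scale parameter. One space-time test function then
controls the modulation parameters. The distorted Fourier transform is not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the Schr\"odinger map flow
\begin{equation}\label{SM}
u_t=u\times\Delta u,\qquad u(0)=u_0,
\end{equation}
for maps $u:\R^{2+1}\to\Sp^2$. The energy
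$E(u)=\frac12\int_{\R^2}|\nabla u|^2\,d\bx$ is conserved, and it is left
unchanged by the symmetry $u\mapsto u(\lambda^2t,\lambda\bx)$. Data of small
energy lead to global solutions \cite{BIKT}. Near a nontrivial harmonic map, on
the other hand, the energy alone does not prevent concentration. For
$2$-equivariant maps, concentration in finite time was ruled out by Bejenaru,
Pillai and Tataru \cite{BPT}. Our purpose is to give a much simpler proof of
their results.

\subsection{Equivariant maps and the ground state}
Let $R=\vec k\times{}$ generate the rotations about the vertical axis. A map is
$m$-equivariant if it has the form $u=e^{m\theta R}v(r)$ in polar coordinates.
The case $m=-2$ turns into $m=2$ under an isometry, so we work in the class
\[
\Sigma=\{u=e^{2\theta R}v(r):\ E(u)<\infty,\ v(0)=-\vec k,\ v(\infty)=\vec k\},
\]
with the $\dot H^1$ distance. The least energy in $\Sigma$ is $8\pi$.
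Identifying $\R^3$ with $\C\times\R$, the minimizers are the solitons
$Q_{\alpha,\lambda}=e^{2\theta R}\bar Q_{\alpha,\lambda}$, where
\[
\bar Q_{\alpha,\lambda}(r)=\big(e^{2i\alpha}h_1(\lambda r),\,h_3(\lambda r)\big),
\qquad h_1=\frac{2r^2}{r^4+1},\qquad h_3=\frac{r^4-1}{r^4+1}.
\]
We write $Q=Q_{0,1}$.

\subsection{A short history}
The local theory near the solitons is due to Gustafson, Kang and Tsai.

\begin{theorem}[{\cite[Theorem 1.4]{GKT}}]\label{t:lwp}
There is $\sigma>0$ with the following property. Let $u_0\in\Sigma$ with
$E(u_0)-8\pi$ small, and let $\lambda_0$ be the scale of the $\dot H^1$-closest
soliton. Then \eqref{SM} has a unique solution $u\in C(I;\Sigma)$ on
$I=[-\sigma\lambda_0^{-2},\sigma\lambda_0^{-2}]$. It conserves the energy and
depends continuously on $u_0$. If $u_0\in\dot H^2$, then $u\in C(I;\dot H^2)$.
\end{theorem}

The long time behavior depends on $m$. The solitons are asymptotically stable
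for $|m|\ge4$ by \cite{GKT}, and for $|m|=3$ by the work of Gustafson, Nakanishi
and Tsai \cite{GNT}. For $|m|=1$ they are unstable \cite{BT}, and blow-up in
finite time occurs \cite{MRR,Pe}; see also the recent paper \cite{JXYZ}. The
borderline case $|m|=2$ was treated in \cite{BPT}, and we know of no other proof
in that case. For the $2$-equivariant harmonic map heat flow we refer to
\cite{GNT,Sa,JK}.

\subsection{The main results}
As in \cite{BPT}, a map near the soliton family is described by a reduced field
$\psi$, with $\pi\|\psi\|_{L^2}^2=E(u)-8\pi$, and by two modulation parameters
$(\alpha,\lambda)$. They are defined in Section~\ref{s:gauge}, exactly as in
that paper. The space $S$ contains the energy, Strichartz and local energy
norms, and $l^2S$, $l^1S$ are its dyadic refinements; see Section~\ref{s:not}.
The main theorem is the following.

\begin{theorem}\label{t:main}
Let $u_0\in\Sigma$ with $E(u_0)=8\pi+\delta^2$ and $\delta\ll1$. Then
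\eqref{SM} has a unique global solution $u\in C(\R;\Sigma)$, and
$\|u(t)-Q_{\alpha(t),\lambda(t)}\|_{\dot H^1}\les\delta$. Globally in time,
\begin{gather}
\|\psi\|_{S}+\Big\|\frac{\lambda'}{\lambda^2}\Big\|_{L^2_t}
+\Big\|\frac{\alpha'}{\lambda}\Big\|_{L^2_t}\les\delta,\label{main-S}\\
\|\psi\|_{l^2S}\les\delta.\label{main-l2}
\end{gather}
With $\Lambda(t)=\log(2+\lambda(0)^2|t|)$ we also have
\begin{equation}\label{main-mod}
\Big|\log\frac{\lambda(t)}{\lambda(0)}\Big|+|\alpha(t)-\alpha(0)|
\les\delta\Lambda(t)^{\frac12}+\delta^2\Lambda(t).
\end{equation}
In particular, $\la t\ra^{-C\delta^2}\les\lambda(t)\les\la t\ra^{C\delta^2}$
if $\lambda(0)=1$.
\end{theorem}

This contains Theorems 1.3 and 1.5 of \cite{BPT}. The bound stated there is
$\la t\ra^{-1/2}\les\lambda\les\exp(\la t\ra^{C\delta^2})$, but the polynomial
upper bound already appears in its proof. Our contribution is the argument
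rather than the statement.

The same argument gives the remaining results of \cite{BPT}, namely Theorems
1.4, 1.6 and 1.7. They concern the space $X=\dot B^1_{2,1}(\R^2)$.

\begin{theorem}\label{t:X}
In Theorem~\ref{t:main}, suppose that
$M=\|u_0-Q_{\alpha(0),\lambda(0)}\|_X$ is finite, though not necessarily small.
Then for all $t$,
\begin{gather}
\|\psi\|_{l^1S}+\|u(t)-Q_{\alpha(t),\lambda(t)}\|_X\les M,\label{X-S}\\
\Big|\log\frac{\lambda(t)}{\lambda(0)}\Big|+|\alpha(t)-\alpha(0)|\les M+M^2.
\label{X-mod}
\end{gather}
If $u_0\in\Sigma$ and $\|u_0-Q\|_X\le\gamma\ll1$, then $u-Q\in C(\R;X)$ and
$\sup_t\|u(t)-Q\|_X\les\gamma$.
\end{theorem}

\section{Notations and function spaces}\label{s:not}

Implicit constants are universal. For functions of $r$, the $L^p$ norms and the
bilinear pairing $\la f,g\ra=\int_0^\infty fg\,rdr$ refer to the measure $rdr$.
We often use the variable $x=\log r$. The spaces $L^2_x$, $H^1_x$, the Hermitian
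product $(f,g)$ and the convolution $*_x$ refer to $dx$. Thus
\[
\|rf\|_{L^2_x}=\|f\|_{L^2},\qquad \|f\|_{L^2_x}=\|f/r\|_{L^2}.
\]
We set $f^\lambda(r)=f(\lambda r)$ and $\ell=\log\lambda$. The two operators of
interest are
\[
H_0=-\Delta+r^{-2}=r^{-2}(1-\partial_x^2),\qquad
\tH_\lambda=H_0+r^{-2}U(x+\ell),
\]
where
\[
U(x)=4(1-h_3)=\frac{8}{1+e^{4x}}.
\]
Here $H_0$ is the flat operator $-\Delta$ acting on functions $f(r)e^{i\theta}$,
and $\tH_\lambda$ is the linearized operator. On a time interval we set
\[
\|f\|_{LE}=\|f/r\|_{L^2_{t,r}}=\|f\|_{L^2(dt\,dx)},\qquad
S=L^\infty_tL^2\cap L^4_{t,r}\cap LE.
\]

The following dyadic notions are not needed before Section~\ref{s:dyadic}. Let
$A_n=\{2^{n-1}<r\le2^n\}$. Let $P_k$ and $P_k^\lambda$ be smooth
Littlewood--Paley projectors to frequency $2^k$ for $H_0^{1/2}$ and
$\tH_\lambda^{1/2}$, respectively. Following \cite{BPT}, we put
$S_k=L^\infty_tL^2\cap LE_k\cap L^4_k$, where
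\begin{align*}
\|f\|_{LE_k}&=2^k\|f\|_{L^2_{t,r}(r\le2^{-k})}
+\sup_{n>-k}2^{\frac{k-n}2}\|f\|_{L^2_{t,r}(A_n)},\\
\|f\|_{L^4_k}&=\sup_n\ \max\{2^{-\frac{n+k}2},2^{\frac{n+k}8}\}
\|f\|_{L^4_{t,r}(A_n)}.
\end{align*}
Then $\|f\|_{l^pS}$ is the $\ell^p$ norm of the sequence
$\|P_k^{\lambda(t)}f\|_{S_k}$. Finally, $\|f\|_{LX}=\sum_k\|P_kf\|_{L^2}$.

\section{An outline of the proof}

The overall plan is that of \cite{BPT}. One proves local energy decay for
$\psi$, derives the modulation equations, shows that a source of size $M$ moves
$\log\lambda$ by $O(M+M^2)$, and absorbs a logarithm. The two main steps are
done differently. We use no estimate from \cite{BPT}. We do use
Theorem~\ref{t:lwp}, the standard gauge identities, and classical linear
estimates which are recalled where they are needed.

\subsection{Local energy decay}
In \cite{BPT} this is proved one $\tH_{\lambda(t)}$-frequency at a time. That
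requires the spectral theory of $\tH_\lambda$, transference operators, and a
bootstrap on $\lambda'/\lambda^2$. In Section~\ref{s:linear} we use instead a
bounded operator which commutes with dilations and has a positive commutator
with every $\tH_\lambda$. The motion of $\lambda$ then plays no role.

The multiplier $\tanh(\beta D)$, with $D$ the generator of dilations, and the
formula for its commutator with a dilation analytic potential are due to Soffer
\cite[Theorems 3.3 and 4.4]{So}; compare Kato \cite{Ka}. For fixed $\beta$ the
resulting gain decays exponentially in $D$. We average over small $\beta$, and
this recovers the full weight $r^{-2}$. Strichartz estimates then follow as in
\cite{RS,BPST}.

\subsection{The modulation parameters}
Their equation has source terms which are linear in $\psi$ and not integrable in
time. As in \cite{GNT,BPT}, these are integrated by parts in time with the help
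of $\tH_\lambda^{-1}$. For $m=2$ the profile which arises decays like $1/r$, and
just fails to be in $L^2$. In Section~\ref{s:mod} we deal with this by averaging
the test function over times of length $r^2$ at radius $r$. This replaces the
singular normal form correction of \cite{BPT} and its frequency analysis.

The outcome is a bound against functions of finite $2$-variation. The ODE
estimate of Section~\ref{s:ode} then follows by counting, with no Besov algebra
or fixed point argument. The duality used there is familiar from the $U^2$,
$V^2$ spaces \cite{HHK}, and the greedy partition from rough paths \cite{CLL}.

\subsection{The dyadic bounds}
Global existence, \eqref{main-S} and \eqref{main-mod} are complete by the end of
Section~\ref{s:final}. The last two sections obtain \eqref{main-l2} and
Theorem~\ref{t:X} afterwards, by linear arguments.

\section{The Coulomb gauge and the modulation parameters}\label{s:gauge}

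Throughout, $u=e^{2\theta R}v\in\Sigma$ has energy $8\pi+\delta^2$ with
$\delta\ll1$. We write $v=(\zeta,z)\in\C\times\R$.

\subsection{The reduced field}
We recall the formalism of \cite{CSU}, in the form given in
\cite[Sections 2 and 4]{GNT} and \cite[Section 3]{BT}. The tangent vector
\[
\W=\partial_rv-\frac2r(\vec k-zv)
\]
satisfies $\pi\|\W\|_{L^2}^2=\delta^2$. The Coulomb frame
$\be=\be_1+i\be_2$, with $\be_2=v\times\be_1$, is parallel along $v$ and equals
$\vec i+i\vec j$ at $r=\infty$. On any half line $(r_0,\infty)$ where $z>-1$, it
is given by
\begin{equation}\label{frame}
\be=e^{i\vartheta}\Big(\vec i+i\vec j-\frac{\zeta}{1+z}(v+\vec k)\Big),\qquad
\vartheta(r)=\int_r^\infty\frac{\Im(\bar\zeta\zeta')}{1+z}\,ds.
\end{equation}
We set $\psi=\W\cdot\be$ and $\nu=-\vec k\cdot\be$. In the notation of
\cite{BPT}, $\psi_2=2i\nu$ and $A_2=2z$. Then $|\nu|^2+z^2=1$,
$\|\nu/r\|_{L^2}\les1$, and
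\begin{equation}\label{comp}
\partial_r\nu=-\frac2rz\nu+z\psi,\qquad
\partial_rz=\frac2r(1-z^2)-\Re(\nu\bar\psi).
\end{equation}
If $u_n\to u$ in $\Sigma$, then $v_n-v\to0$ in $H^1_x$, $\be_n\to\be$ uniformly,
$\partial_x\be_n\to\partial_x\be$ in $L^2_x$, and $\psi_n\to\psi$ in $L^2$.

We call a solution \emph{regular} if it lies in $C(I;\Sigma\cap\dot H^2)$. For
such solutions $\psi$ is locally bounded in time with values in
$L^2\cap H^1_x$, so it is locally in $S$. Writing
$\partial_t\be=-\psi_0v-iA_0\be$, the flow becomes
\begin{equation}\label{time}
\psi_0=i\Big(\partial_r+\frac{1-2z}r\Big)\psi,\qquad
\partial_t\nu=z\psi_0-iA_0\nu,\qquad
(\partial_t+iA_0)\psi=\Big(\partial_r+\frac{2z}r\Big)\psi_0,
\end{equation}
where
\begin{equation}\label{A0}
A_0=-\frac12|\psi|^2+\frac2r\Re(\nu\bar\psi)+B,\qquad
B=\int_r^\infty\Big(|\psi|^2-\frac4s\Re(\nu\bar\psi)\Big)\frac{ds}s.
\end{equation}
In view of \eqref{comp}, the equation for $\psi$ reads
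\begin{equation}\label{psieq}
i\partial_t\psi=H_0\psi+r^{-2}V\psi-\tfrac12|\psi|^2\psi,\qquad
V=4(1-z)+r^2B.
\end{equation}

\subsection{The choice of $(\alpha,\lambda)$}
Both $v$ and $(\nu,z)$ are perturbed solutions of the same ODE on the sphere.
Let $K(x)=e^{-\frac32|x|}$.

\begin{lemma}\label{l:sphere}
Let $Y:\R\to\Sp^2$ solve $\partial_xY=2(\vec k-Y_3Y)+f$ with
$\|f\|_{L^2_x}\ll1$, and let $Y_3(x_0)=0$. If $\bar Q$ is the soliton profile
with $\bar Q(x_0)=Y(x_0)$, then $|Y-\bar Q|\les K*_x|f|$.
\end{lemma}

\begin{proof}
We may take $x_0=0$. The profile $\bar Q$ solves the same equation with $f=0$.
Let $d=|Y-\bar Q|$. Since $d^2=2-2Y\cdot\bar Q$ and $f\perp Y$, we find
\[
d\,\partial_xd=-(Y_3+h_3)d^2+f\cdot(Y-\bar Q),
\qquad\text{so}\qquad|\partial_xd+2h_3d|\le|f|+d^2.
\]
Also $\int_{x'}^xh_3\ge x-x'-C$ for $0\le x'\le x$. As long as $d\le\frac12$,
Gronwall's inequality gives
$d(x)\les\int_0^xK(x-x')|f(x')|\,dx'\ll1$. By continuity this holds for all
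$x>0$. The case $x<0$ is symmetric.
\end{proof}

Fix a real, smooth function $\varkappa$ supported in $[\frac12,2]$, with
$c_1=\la h_1,\varkappa\ra\ne0$ and $c_2=\la h_1h_3,\varkappa\ra\ne0$. The
orthogonality condition of \cite{BPT}, modelled on that of \cite{GNT}, is
\begin{equation}\label{orth}
\cF(\alpha,\ell):=\lambda^2\la\nu-e^{2i\alpha}h_1^\lambda,\varkappa^\lambda\ra=0.
\end{equation}
From now on $d=|(\nu,z)-\bar Q_{\alpha,\lambda}|$.

\begin{proposition}\label{p:mod}
There is a unique pair $(\alpha,\lambda)\in\R/\pi\Z\times(0,\infty)$ for which
\eqref{orth} holds and $\|d\|_{L^\infty}\ll1$. It satisfies
\begin{equation}\label{dbd}
\|d\|_{L^\infty}+\|d/r\|_{L^2}\les\delta,\qquad
\|d/r\|_{L^\infty}+\|d/r^2\|_{L^2}\les\|\psi/r\|_{L^2},
\end{equation}
as well as $\|v-\bar Q_{\alpha,\lambda}\|_{H^1_x}\les\delta$.
\end{proposition}

\begin{proof}
Choose $x_0$ with $z(x_0)=0$, and let $\kappa=K*_x|r\psi|$. Note that
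$\kappa(x)\ge K(x-x')\kappa(x')$. Lemma~\ref{l:sphere} applies with
$|f|\le|r\psi|$ to $(\nu,z)$, by \eqref{comp}, and to $v$, by the definition of
$\W$. With $\ell_0=-x_0$, it gives $\alpha_0,\alpha_1$ such that
\[
|(\nu,z)-\bar Q_{\alpha_0,\lambda_0}|+|v-\bar Q_{\alpha_1,\lambda_0}|
\les\kappa\les\delta.
\]
In particular $|\cF(\alpha_0,\ell_0)|\les\kappa(x_0)$. The second derivatives
of $\cF$ are bounded, and
\begin{equation}\label{dF}
\partial_\alpha\cF=-2ic_1e^{2i\alpha},\qquad
\partial_\ell\cF=2c_2e^{2i\alpha}+O\Big(\sup_{\frac12\le\lambda r\le2}d\Big).
\end{equation}
By the inverse function theorem, $\cF$ has exactly one zero in a fixed
neighborhood of $(\alpha_0,\ell_0)$, at a distance $O(\kappa(x_0))$. Any pair
for which $d$ is uniformly small lies in this neighborhood. Moreover
\[
|\bar Q_{\alpha,\lambda}-\bar Q_{\alpha_0,\lambda_0}|
\les\kappa(x_0)e^{-2|x-x_0|}\le\kappa(x).
\]
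Hence $d\les\kappa$. Now \eqref{dbd} follows from Young's inequality, since both
$K$ and $e^{-x}K$ lie in $L^1_x\cap L^2_x$.

For $x\ge x_0$ we have $z\ge-\frac12$, and \eqref{frame} gives
$\nu=e^{i\vartheta}\zeta$. Since $|\Im(\bar\zeta\zeta')|\le|\zeta||\psi|$, it
follows that $|\vartheta(x_0)|\les\delta$, so $|\alpha_1-\alpha_0|\les\delta$
modulo $\pi$. Thus $\hat v=v-\bar Q_{\alpha,\lambda}$ is $O(\delta)$ in $L^2_x$.
Its derivative is controlled by the identity
\begin{equation}\label{vhat}
\Big(\partial_r+\frac2rh_3^\lambda\Big)\hat v=\W-\frac2r\hat z\,v,\qquad
\hat z=z-h_3^\lambda.\qedhere
\end{equation}
\end{proof}

In particular $\|u-Q_{\alpha,\lambda}\|_{\dot H^1}\les\delta$, so $\lambda$ is
comparable to the scale in Theorem~\ref{t:lwp}. Therefore a solution can be
continued as long as $\lambda$ stays bounded. Along a solution we lift $\alpha$
to a continuous real function.

By the Cauchy--Schwarz inequality, $r^2|B|\les\delta$. Together with
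\eqref{dbd}, this gives
\begin{equation}\label{Vclose}
|V(t,x)-U(x+\ell(t))|\les\delta.
\end{equation}

\section{The linear Schr\"odinger equation}\label{s:linear}

Let $D=-i\partial_x$. Our multiplier is
\[
\A=a(D-i),\qquad a(\xi)=\int_0^{1/2}\tanh(\beta\xi)\,d\beta.
\]
In the strip $|\Im\xi|\le1$ the function $a$ is analytic and bounded by
$\frac12$, and it is real on $\R$. Since $r\A r^{-1}=a(D)$, the operator $\A$ is
self-adjoint on $L^2$. Its norm is at most $\frac12$ both on $L^2$ and on
$L^2_x$.

\begin{lemma}\label{l:comm}
There is $c>0$ such that for all $f\in H^2_x$ and all $\ell\in\R$,
\[
\Im\big((D^2+1)f,\A f\big)\ge c\|f\|_{L^2_x}^2,\qquad
\Im\big(U(\cdot+\ell)f,\A f\big)\ge0.
\]
\end{lemma}

\begin{proof}
The first form is given by the Fourier multiplier
\[
(\xi^2+1)\Im a(\xi+i)
=(\xi^2+1)\int_0^{1/2}\frac{\sin2\beta}{\cosh2\beta\xi+\cos2\beta}\,d\beta.
\]
The integrand is positive, and it is $\gtrsim\beta$ for
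$\beta\le\frac12\la\xi\ra^{-1}$. So the multiplier is bounded from below.

For the second form we may take $\ell=0$, since $\A$ commutes with translations.
By density we may also assume that $\hat f\in C_c^\infty$. Fix
$\beta\in(0,\frac12]$ and write $f=\cosh(\beta(D-i))\varphi$. Then $\varphi$ is
entire and decays rapidly on horizontal lines. With
$\varphi_\pm(x)=e^{\mp i\beta}\varphi(x\mp i\beta)$ we have
\[
f=\tfrac12(\varphi_++\varphi_-),\qquad
\tanh(\beta(D-i))f=\tfrac12(\varphi_+-\varphi_-).
\]
Since $U$ is bounded and analytic for $|\Im x|\le\frac12$, a shift of the
contour gives
\[
\Im\big(Uf,\tanh(\beta(D-i))f\big)=\frac12\Im(U\varphi_-,\varphi_+)
=\frac12\int\Im\big(e^{2i\beta}U(x-i\beta)\big)|\varphi(x)|^2\,dx.
\]
Finally,
\[
e^{2i\beta}U(x-i\beta)=\frac{8}{e^{-2i\beta}+e^{4x}e^{-6i\beta}}
\]
has positive imaginary part, because $0<6\beta<\pi$. It remains to integrate in
$\beta$.
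\end{proof}

\begin{proposition}\label{p:le}
Let $V$ be real and measurable. Suppose that either $V=0$, or
$|V(t,x)-U(x+\ell(t))|\le c$ for some function $\ell$. Let $\psi(0)\in L^2$ and
$F\in LE$. Then the solution of $i\partial_t\psi=H_0\psi+r^{-2}F$ satisfies
\begin{equation}\label{le}
\|\psi\|_{L^\infty_tL^2\cap LE}\les\|\psi(0)\|_{L^2}+\|F-V\psi\|_{LE}.
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $\psi(0)$ and $F$ are smooth and compactly supported in
$r>0$, so that $\psi e^{i\theta}$ is a Schwartz function at each time. With
$F_1=F-V\psi$, the equation reads $ir^2\partial_t\psi=(D^2+1+V)\psi+F_1$. Hence
\begin{align*}
\frac d{dt}\|\psi\|_{L^2}^2&=2\Im(F_1,\psi),\\
\frac d{dt}(r\psi,r\A\psi)&=2\Im\big((D^2+1+V)\psi+F_1,\A\psi\big)
\ge c\|\psi\|_{L^2_x}^2-\|F_1\|_{L^2_x}\|\psi\|_{L^2_x}.
\end{align*}
Integrating in time, we get
$\|\psi\|_{L^\infty_tL^2\cap LE}^2\les\|\psi(0)\|_{L^2}^2
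+\|F_1\|_{LE}\|\psi\|_{LE}$, which is \eqref{le}. The case $V=0$ shows that
$(\psi(0),F)\mapsto\psi$ extends continuously to $L^2\times LE$. So \eqref{le}
holds in general by density.
\end{proof}

Let $\cT F$ denote the above solution with zero initial data. Applying
\eqref{le} with $F=Vf$, we obtain the form of the estimate which we will use:
\begin{equation}\label{inv}
\|f\|_{LE}\les\|f-\cT(Vf)\|_{LE}\qquad\text{for all }f\in LE.
\end{equation}

We also need the Strichartz estimate in $\R^2$, by which
$e^{-itH_0}:L^2\to L^4_{t,r}$ and the Duhamel operator maps $L^{4/3}_{t,r}$ to
$L^4_{t,r}\cap L^\infty_tL^2$. The Christ--Kiselev lemma \cite{CK} says that a
bound $L^p_t\to L^q_t$ with $p<q$, for a Banach space valued integral operator,
passes to its retarded part. Combining these facts with \eqref{le} for $V=0$ and
with duality, we get the flat estimate
\begin{equation}\label{flat}
i\partial_t\psi=H_0\psi+r^{-2}F+f\quad\Longrightarrow\quad
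\|\psi\|_S\les\|\psi(0)\|_{L^2}+\|F\|_{LE}+\|f\|_{L^{4/3}_{t,r}}.
\end{equation}

\section{Bounds for the nonlinear equation}\label{s:nonlinear}

Let $I_{max}$ be the maximal interval of existence. Let $\psi^\flat$ solve
\[
i\partial_t\psi^\flat=H_0\psi^\flat-\tfrac12|\psi|^2\psi,\qquad
\psi^\flat(0)=\psi(0).
\]

\begin{proposition}\label{p:S}
We have $\|\psi\|_{S(I_{max})}\les\delta$, and \eqref{psieq} holds in the
Duhamel form
\begin{equation}\label{duh}
\psi=\psi^\flat+\cT(V\psi).
\end{equation}
\end{proposition}

\begin{proof}
For a regular solution, \eqref{duh} holds and $\psi\in S$ on compact intervals.
By \eqref{Vclose}, \eqref{inv} and \eqref{flat},
\[
\|\psi\|_{LE}\les\|\psi^\flat\|_{LE}\les\delta+\|\psi\|_{L^4_{t,r}}^3,\qquad
\|\psi\|_S\les\delta+\|\psi\|_{LE}+\|\psi\|_{L^4_{t,r}}^3.
\]
A continuity argument in the length of the interval gives
$\|\psi\|_{L^4_{t,r}}\les\delta$, and so $\|\psi\|_S\les\delta$.

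On a compact subinterval of $I_{max}$, Theorem~\ref{t:lwp} shows that any
solution is a limit of regular ones. Then $\psi_n\to\psi$ in $C_tL^2$ and
$V_n\to V$ uniformly, while $\psi_n$ stays bounded in $S$. So
$V_n\psi_n\to V\psi$ weakly in $LE$, and $|\psi_n|^2\psi_n\to|\psi|^2\psi$
weakly in $L^{4/3}_{t,r}$. Both conclusions pass to the limit.
\end{proof}

We can also write \eqref{psieq} as
\begin{equation}\label{Weq}
i\partial_t\psi=\tH_\lambda\psi+W\psi,\qquad
W=4r^{-2}(h_3^\lambda-z)+B-\tfrac12|\psi|^2.
\end{equation}
The operator $f\mapsto\int_r^\infty f\,ds/s$ is bounded on $L^2$ by Hardy's
inequality. With \eqref{dbd}, this gives
\begin{equation}\label{Wbd}
\|W\|_{L^2_{t,r}}\les\|\psi\|_{LE}+\|\psi\|_{L^4_{t,r}}^2\les\delta.
\end{equation}

\section{The dynamics of the modulation parameters}\label{s:mod}

In this section $p(t)=\|\psi(t)/r\|_{L^2}$, so that $\|p\|_{L^2_t}\les\delta$.
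We call a smooth real function $g$ \emph{admissible} if it vanishes for
$r\le\frac12$ and is $O(r^{-5})$ at infinity. We set
$g_\lambda(r)=\lambda^3g(\lambda r)$.

\subsection{The modulation equation}

\begin{proposition}\label{p:modeq}
The functions $\alpha$ and $\ell$ are $C^1$, and
\begin{equation}\label{rough}
|\ell'|+|\alpha'|\les\lambda p.
\end{equation}
There are two fixed admissible functions $g_1,g_2$ such that, with
$\mu_j(t)=\la\psi(t),(g_j)_{\lambda(t)}\ra$,
\begin{equation}\label{modeq}
2c_2\ell'-2ic_1\alpha'=ie^{-2i\alpha}\mu_1+i\Re(e^{-2i\alpha}\mu_2)+O(p^2).
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{time}, integrate by parts, and substitute $\partial_rz$ from
\eqref{comp}. This gives
\begin{equation}\label{nut}
\frac d{dt}\la\nu,\varkappa\ra
=-i\Big\la\psi,\ z\varkappa'+\frac2r\varkappa-\Re(\nu\bar\psi)\varkappa\Big\ra
-i\la A_0\nu,\varkappa\ra,
\end{equation}
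and likewise with $\varkappa^\lambda$ in place of $\varkappa$. The right side is
continuous in $u\in\Sigma$. So \eqref{nut} extends from regular solutions to all
solutions, and $\cF$ is $C^1$ in $(t,\alpha,\ell)$. By \eqref{dF} and the
implicit function theorem, $\alpha$ and $\ell$ are $C^1$.

By scaling we may assume that $\lambda=1$ at the time under consideration. Let
$\epsilon=\min\{\delta,p\}$. In the region $r\ge\frac12$, \eqref{dbd} gives
\[
\|\psi/r\|_{L^2}+\|d/r^2\|_{L^2}+\|d/r\|_{L^\infty}\les\epsilon.
\]
So, up to errors $O(\epsilon^2)$, we may drop the terms of \eqref{nut} and
\eqref{A0} which are quadratic in $\psi$, and replace $(\nu,z)$ by
$(e^{2i\alpha}h_1,h_3)$ in the others. By Fubini's theorem, what remains is
$-i\mu_1-ie^{2i\alpha}\Re(e^{-2i\alpha}\mu_2)$, with
\[
g_1=h_3\varkappa'+\frac2r\varkappa,\qquad
g_2=\frac2rh_1^2\varkappa-\frac{4h_1}{r^3}\int_0^rh_1\varkappa\,sds.
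\]
These functions are admissible, so $|\mu_j|\les\epsilon$. Differentiating
\eqref{orth} and using \eqref{dF}, we obtain \eqref{modeq} with the error
$O(\epsilon^2+\epsilon|\ell'|)$. It follows that
$|\ell'|+|\alpha'|\les\epsilon$, and then that the error is $O(\epsilon^2)$.
\end{proof}

\subsection{The linear source terms}
The $2$-variation of a function on an interval $J$ is
\[
[\phi]_J=\sup_{t_0<\dots<t_n\in J}
\Big(\sum_l|\phi(t_{l+1})-\phi(t_l)|^2\Big)^{\frac12},
\]
and $[\phi]=[\phi]_\R$. If $\phi$ vanishes outside $[0,T]$, then
$\|\phi\|_{L^\infty}\le[\phi]$, and for $h>0$,
\begin{equation}\label{shift}
\|\phi(\cdot+h)-\phi\|_{L^2(\R)}^2
=\int_0^h\sum_{n\in\Z}|\phi(t+nh+h)-\phi(t+nh)|^2\,dt\les\min\{h,T\}\,[\phi]^2.
\end{equation}

\begin{proposition}\label{p:test}
Let $g$ be admissible and $\mu(t)=\la\psi(t),g_{\lambda(t)}\ra$. Let
$T_0\ge0$, $T>0$ and $J=[-T_0,T]\subset I_{max}$, and set
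\[
\lambda_*=\max_J\lambda,\qquad w(r)=\min\{\lambda_*r,\ 1,\ \sqrt T/r\}.
\]
Then for every piecewise continuous $\phi$ which vanishes outside $[0,T]$,
\begin{equation}\label{test}
\Big|\int\phi\mu\,dt\Big|\les[\phi]\left(\delta^2
+\int_0^\infty w\,\|\psi(\cdot,r)\|_{L^2_t(J)}\frac{dr}r
+\delta\Big(\int_{\sqrt{T_0}}^\infty w^2\,\frac{dr}r\Big)^{\frac12}\right).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: inverting $\tH_\lambda$.} Let $G\in H^1_x$ solve
$(1-\partial_x^2+U)G=r^2g$. Since $U\ge0$, the maximum principle gives
$|G|\le(1-\partial_x^2)^{-1}|r^2g|\les e^{-|x|}$. Hence $f=r^2g-UG$ is
$O(e^{x})$ for $x<0$ and $O(e^{-3x})$ for $x>0$. From
\[
(1+\partial_x)G=\int_x^\infty e^{x-x'}f(x')\,dx'
\]
we see that $\Gamma=rG$ satisfies
\[
|\Gamma|\les\min\{r,1\},\qquad|r\Gamma'|\les\min\{r,r^{-2}\}.
\]
Let $G_\lambda=\Gamma^\lambda/r$. Then $\tH_\lambda G_\lambda=g_\lambda$, and on
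$J$ we have
\begin{equation}\label{Gbd}
|G_\lambda|+r|\partial_rG_\lambda|+r^2|g_\lambda|
\les r^{-1}\min\{\lambda_*r,1\},\qquad
\|r\partial_tG_{\lambda(t)}\|_{L^2}\les\frac{|\ell'|}\lambda\les p.
\end{equation}

\emph{Step 2: the test function.} Fix $\eta\in C_c^\infty(0,1)$ with integral
one, and define
\[
\tilde\phi(t,r)=\int\phi(t+r^2s)\eta(s)\,ds,\qquad
\Phi(t,r)=\tilde\phi(t,r)\,G_{\lambda(t)}(r).
\]
The function $\tilde\phi$ vanishes unless $-r^2<t<T$, and
$|\tilde\phi|\les[\phi]\min\{1,T/r^2\}$. Each of the four functions
\[
\tilde\phi-\phi,\qquad r\partial_r\tilde\phi,\qquad
r^2\Delta\tilde\phi,\qquad r^2\partial_t\tilde\phi
\]
has the form $\int_0^1\big(\phi(t+r^2s)-\phi(t)\big)\eta_1(s)\,ds$ with $\eta_1$
bounded. By \eqref{shift}, their $L^2_t$ norms are
$O([\phi]\min\{r,\sqrt T\})$. Now
\[
(\tH_\lambda+i\partial_t)\Phi=\phi g_\lambda+i\tilde\phi\,\partial_tG_\lambda+\cE,
\]
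where
\[
\cE=(\tilde\phi-\phi)g_\lambda-2\partial_r\tilde\phi\,\partial_rG_\lambda
+(i\partial_t\tilde\phi-\Delta\tilde\phi)G_\lambda.
\]
Therefore \eqref{Gbd} gives
\begin{equation}\label{Ebd}
\|\cE(\cdot,r)\|_{L^2_t(J)}\les[\phi]\,r^{-2}w(r).
\end{equation}

\emph{Step 3: duality.} We pair \eqref{Weq} with $\Phi$ and integrate over $J$.
Since $\Phi(T)=0$, this yields
\[
\int\phi\mu\,dt=-i\la\psi,\Phi\ra\big|_{t=-T_0}-\int_J\la\psi,\cE\ra\,dt
-\int_J\la\psi,\ W\Phi+i\tilde\phi\,\partial_tG_\lambda\ra\,dt.
\]
To justify the pairing, cut $\Phi$ off to $\rho<r<1/\rho$ and let $\rho\to0$.
The cutoff errors vanish in the limit, because $\psi\in LE$ and
$|\Phi|+r|\partial_r\Phi|$ is bounded near $0$ and is $O(r^{-3})$ at infinity.

We have $|\Phi(-T_0,r)|\les[\phi]\,r^{-1}w\,1_{\{r^2>T_0\}}$. So the boundary
term is bounded by the last term of \eqref{test}. By \eqref{Ebd}, the integral
involving $\cE$ is bounded by the middle term. Finally $|\Phi|\les[\phi]/r$, so
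\eqref{Wbd} and \eqref{Gbd} bound the last integral by
\[
[\phi]\int_Jp\,\big(\|W\|_{L^2}+p\big)\,dt\les[\phi]\,\delta^2.\qedhere
\]
\end{proof}

\section{An ODE lemma}\label{s:ode}

With $y=(\ell,\alpha)$, the equation \eqref{modeq} takes the form
\begin{equation}\label{ode}
y'=\Re\big(n_1(y)\mu_1+n_2(y)\mu_2\big)+\cR.
\end{equation}
Here $n_j:\R^2\to\C^2$ are fixed bounded Lipschitz functions, and
$\|\cR\|_{L^1}\les\delta^2$.

\begin{lemma}\label{l:ode}
Let $y\in C^1[0,T]$ solve \eqref{ode}. Suppose that $\|\cR\|_{L^1}\le M$, and
that $|\int\phi\mu_j\,dt|\le M[\phi]$ for $j=1,2$ and all piecewise continuous
$\phi$ vanishing outside $[0,T]$. Then
\[
\sup_{[0,T]}|y-y(0)|\les M+M^2.
\]
\end{lemma}

\begin{proof}
Let $0<\epsilon\le1$. The quantity $[y]_J$ is continuous in the endpoints of
$J$, and is at most $\int_J|y'|$. So we can split $[0,T]$ into consecutive
intervals $J_1,\dots,J_{N+1}$ with $[y]_{J_i}=\epsilon$ for $i\le N$ and
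$[y]_{J_{N+1}}\le\epsilon$. Then $|y-y(0)|\le(N+1)\epsilon$.

Suppose that $N\ge1$. For each $i\le N$, choose points $t_l\in J_i$ with
$\sum_l|y(t_{l+1})-y(t_l)|^2\ge\epsilon^2/2$. Let $\sigma_i$ be the step
function which equals $(y(t_{l+1})-y(t_l))/\epsilon$ on $[t_l,t_{l+1})$ and is
zero elsewhere. The squares of its values sum to at most $1$. Hence
\[
|\sigma_i|\le1,\qquad[\sigma_i]\le2,\qquad\int\sigma_i\cdot y'\,dt\ge\epsilon/2.
\]
Since $[y]_{J_i}\le1$, we also have $[\sigma_i\cdot n_j(y)]\les1$.

Let $\sigma=\sum_i\sigma_i$. An increment of $\sigma\cdot n_j(y)$ involves at
most two of the summands, so $[\sigma\cdot n_j(y)]\les\sqrt N$. Testing
\eqref{ode} with $\sigma$, we obtain
\[
N\epsilon\le2\int\sigma\cdot y'\,dt\le CM\sqrt N,
\qquad\text{that is,}\qquad N\le(CM/\epsilon)^2.
\]
If $2CM\le1$, we take $\epsilon=2CM$, which forces $N=0$. Otherwise we take
$\epsilon=1$ and get $N+1\les M^2$.
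\end{proof}

\section{The global bounds}\label{s:final}

We now prove Theorem~\ref{t:main}, except for \eqref{main-l2}. We normalize
$\lambda(0)=1$. Time reversal combined with $v_2\mapsto-v_2$ is a symmetry, so
it is enough to consider $t\ge0$.

Let $[0,T]\subset I_{max}$, $\lambda_*=\max_{[0,T]}\lambda\ge1$, and
$L=\log(2+\lambda_*^2T)$. Then $\int_0^\infty w^2\,dr/r\les L$. By the
Cauchy--Schwarz inequality and Proposition~\ref{p:S}, the estimate \eqref{test}
with $T_0=0$ becomes
\[
\Big|\int\phi\mu_j\,dt\Big|\les\delta L^{\frac12}[\phi].
\]
Hence Lemma~\ref{l:ode} gives
\begin{equation}\label{almost}
\sup_{[0,T]}\big(|\ell|+|\alpha-\alpha(0)|\big)\les\delta L^{\frac12}+\delta^2L.
\end{equation}
In particular,
\[
L\le\log(2+T)+2\log\lambda_*\le\log(2+T)+C+C\delta^2L.
\]
For small $\delta$ the last term is absorbed, and $L\les\log(2+T)$. Now
\eqref{almost} is \eqref{main-mod}. So $\lambda$ is bounded on bounded time
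intervals, and the solution is global by Theorem~\ref{t:lwp}. The estimate
\eqref{main-S} follows from Proposition~\ref{p:S} and \eqref{rough}.

\section{The dyadic dispersive bounds}\label{s:dyadic}

Here we prove \eqref{main-l2}. We first use the flat projectors $P_k$, and pass
to $P_k^{\lambda(t)}$ at the end.

Let $f^*$ be the convolution in $\R^2$ of $|f|$ with $\la\bx\ra^{-10}$. For
$j\ge0$ we claim that
\begin{equation}\label{star}
\begin{split}
\|f^*\|_{L^2_{t,r}(A_n)}&\les2^{-\frac j2}\min\{2^n,2^{\frac n2}\}\|f\|_{LE_j},\\
\|f^*\|_{L^4_{t,r}(A_n)}&\les2^{-\frac j8}\min\{2^{\frac n2},2^{-\frac n8}\}
\|f\|_{L^4_j}.
\end{split}
\end{equation}
Indeed, $\|f\|_{LE_j}$ controls
$2^{j/2}\rho^{-1/2}\|f\|_{L^2_{t,r}(r\le\rho)}$ for $\rho\ge1$, and
$\|f\|_{L^4_j}$ controls $2^{(j+m)/8}\|f\|_{L^4_{t,r}(A_m)}$ for all $m$. Split
$f$ over the annuli $A_m$. If $n\ge0$ and $|m-n|\le2$, use Young's inequality.
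Otherwise the kernel is $O(\la2^{\max\{m,n\}}\ra^{-10})$, and H\"older's
inequality suffices.

The function $e^{i\theta}P_0f$ vanishes at the origin and has gradient
$O(f^*)$, so
\begin{equation}\label{vanish}
|P_0f|+|H_0P_0f|\les\min\{1,r\}f^*.
\end{equation}
By \eqref{star} and scaling, we conclude that
\begin{equation}\label{loc}
\|P_kf\|_{LE(A_n)}\les2^{-\frac{|n+k|}8}\|f\|_{LE_k},\qquad
\|P_kf\|_{L^4_{t,r}(A_n)}\les2^{-\frac{|n+k|}8}\|f\|_{L^4_k}.
\end{equation}
The same bounds hold for a fattened projector $\tilde P_k$ with
$\tilde P_kP_k=P_k$. So we may also replace $f$ by $P_kf$ on the right.

\begin{lemma}\label{l:flatk}
If $i\partial_t\psi=H_0\psi+r^{-2}F+f$, then
\begin{equation}\label{flatk}
\|P_k\psi\|_{S_k}\les\|P_k\psi(0)\|_{L^2}+\sum_n2^{-\frac{|n+k|}8}
\Big(\|F\|_{LE(A_n)}+\|f\|_{L^{4/3}_{t,r}(A_n)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $k=0$. The homogeneous bound is standard; compare \cite{Sh}.
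A free wave of frequency one and unit mass has the form
$\int e^{-it\xi^2}J_1(r\xi)b(\xi)\,d\xi$, where $\xi\approx1$ on the support of
$b$ and $\|b\|_{L^2}\approx1$. By the Hausdorff--Young inequality, its
$L^2_t\cap L^4_t$ norm at fixed $r$ is $O(\min\{r,r^{-1/2}\})$. This gives the
$LE_0$ bound, and the $L^4_0$ bound for $r\le1$.

For $r>1$ we use
$J_1(s)=s^{-1/2}\sum_\pm c_\pm e^{\pm is}+O(s^{-3/2})$. The remainder is treated
as above. The main terms are $r^{-1/2}$ times one dimensional Schr\"odinger
waves. Such a wave is $O(1)$ in $L^6(dt\,dr)$ by the Strichartz estimate, and
$O(2^{n/2})$ in $L^2(dt\,dr)$ on $A_n$. So it is $O(2^{n/8})$ in $L^4(dt\,dr)$
on $A_n$, which gives the $L^4_0$ bound.

Next let $F$ and $f$ be supported in $A_n$. The homogeneous bound, \eqref{loc}
and duality give
\[
\Big\|\int e^{isH_0}\tilde P_0(r^{-2}F+f)\,ds\Big\|_{L^2}
\les2^{-\frac{|n|}8}\big(\|F\|_{LE}+\|f\|_{L^{4/3}_{t,r}}\big).
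\]
The Christ--Kiselev lemma, applied on each annulus, now proves \eqref{flatk},
except for the $LE_0$ norm of the contribution of $F$. For that we use the
smoothing estimate of Kenig, Ponce and Vega \cite{KPV}, see also
\cite[Chapter 4]{LP}:
\[
\Big\|\partial_{j}\int_0^te^{i(t-s)\Delta}g\,ds\Big\|_{L^\infty_{\bx_j}L^2}
\les\|g\|_{L^1_{\bx_j}L^2},\qquad j=1,2.
\]
Here $L^2$ refers to $t$ and the other space variable. We write
$P_0=\sum_j\partial_jM_j\tilde P_0$, where the $M_j$ are convolutions with
Schwartz functions. By H\"older's inequality,
$L^\infty_{\bx_j}L^2\subset LE_0$ and $LE_0^*\subset L^1_{\bx_j}L^2$, where
$LE_0^*$ is the predual of $LE_0$. Hence, by the dual of \eqref{loc},
\[
\|P_0\cT F\|_{LE_0}\les\|\tilde P_0(r^{-2}F)\|_{LE_0^*}
\les2^{-\frac{|n|}8}\|F\|_{LE}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:compare}
For any measurable $\lambda(t)$,
\[
\|P_k^{\lambda(t)}P_j\psi\|_{S_k}\les2^{-\frac{|j-k|}8}\|P_j\psi\|_{S_j}.
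\]
\end{lemma}

\begin{proof}
We have $H_0\le\tH_\lambda\le9H_0$. So the two operators have equivalent
$\dot H^{\pm1}$ norms, and $\|P_k^\lambda P_j\|_{L^2\to L^2}\les2^{-|j-k|}$.
This settles the $L^\infty_tL^2$ component.

The operator $\tH_\lambda$ is the radial part of a Schr\"odinger operator on
$\R^2$ with a nonnegative potential. For such operators, and for
$b\in C_c^\infty(0,\infty)$, the kernel of $b(2^{-k}\tH_\lambda^{1/2})$ is
\begin{equation}\label{kernel}
O_N\big(2^{2k}\la2^k(\bx-\bx')\ra^{-N}\big),
\end{equation}
uniformly in the potential; compare \cite{He}. We recall why, for $k=0$. Write
the even extension of $b$ as $\sum_{n\ge0}b_n$, where $\hat b_n$ is supported in
$[-2^n,2^n]$ and $|b_n(\xi)|\les_N2^{-Nn}\la\xi\ra^{-4}$. By finite speed of
propagation, the kernel of $b_n(\tH_\lambda^{1/2})$ is supported in
$|\bx-\bx'|\le2^n$. It is $O(2^{-Nn})$, because the resolvent at $-1$ is
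dominated by the free one and so maps $L^1\to L^2\to L^\infty$.

Let $f=P_j\psi$. If $j\ge k$, we rescale to $k=0$. Then
$|P_0^\lambda f|\les f^*$, and \eqref{star} gives the claim.

If $j<k$, we rescale to $j=0$. By \eqref{vanish},
$|\tH_\lambda f|\les(1+r^{-1})f^*$. The operator
$2^{2k}P_k^\lambda\tH_\lambda^{-1}$ obeys \eqref{kernel}, and
$f^*(\bx')\les\la\bx-\bx'\ra^{10}f^*(\bx)$. Therefore
$|P_k^\lambda f|\les2^{-k}f^*$. Finally, \eqref{star} shows that
$\|f^*\|_{LE_k\cap L^4_k}\les2^{k/2}\|f\|_{S_0}$.
\end{proof}

We apply \eqref{flatk} to \eqref{psieq} and sum the squares. Since
$\ell^{4/3}\subset\ell^2$, this gives
\begin{equation}\label{flatl2}
\Big(\sum_k\|P_k\psi\|_{S_k}^2\Big)^{\frac12}
\les\delta+\|\psi\|_{LE}+\|\psi\|_{L^4_{t,r}}^3\les\delta.
\end{equation}
By Lemma~\ref{l:compare} this implies \eqref{main-l2}. The proof of
Theorem~\ref{t:main} is complete.

\section{The $\ell^1$ Besov theory}\label{s:l1}

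\subsection{Dispersive bounds}
The estimate \eqref{inv} is stable under slowly varying weights. This is the
conjugation argument of Combes and Thomas \cite{CT}.

\begin{proposition}\label{p:l1}
For the solution in Theorem~\ref{t:main},
\[
\sum_n\|\psi\|_{LE(A_n)}+\sum_k\|P_k\psi\|_{S_k}+\|\psi\|_{l^1S}
\les\|\psi(0)\|_{LX}.
\]
\end{proposition}

\begin{proof}
By \eqref{loc} and \eqref{flatl2}, the sequence $\|\psi\|_{L^4_{t,r}(A_n)}$ is
$O(\delta)$ in $\ell^2$. So
\begin{equation}\label{cubic}
\sum_n\big\||\psi|^2\psi\big\|_{L^{4/3}_{t,r}(A_n)}\les\delta^3
\les\|\psi(0)\|_{LX}.
\end{equation}
Then \eqref{flatk} and \eqref{loc} give
$\sum_n\|\psi^\flat\|_{LE(A_n)}\les\|\psi(0)\|_{LX}$. The same two estimates
give
\[
\|1_{A_m}\cT1_{A_n}\|_{LE\to LE}\les2^{-\frac{|m-n|}{10}}.
\]
Fix $n_0$ and a small $\epsilon>0$, and let $\varrho=2^{-\epsilon|n-n_0|}$ on
$A_n$. By Schur's test, $\varrho\cT\varrho^{-1}-\cT$ has norm $O(\epsilon)$ on
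$LE$. By \eqref{duh},
\[
\varrho\psi-\cT(V\varrho\psi)
=\varrho\psi^\flat+(\varrho\cT\varrho^{-1}-\cT)(V\varrho\psi).
\]
So, for a small universal $\epsilon$, \eqref{inv} yields
\[
\|\psi\|_{LE(A_{n_0})}\le\|\varrho\psi\|_{LE}\les\|\varrho\psi^\flat\|_{LE}
\le\sum_n2^{-\epsilon|n-n_0|}\|\psi^\flat\|_{LE(A_n)}.
\]
Summing over $n_0$ bounds the first term in the proposition. The second is then
bounded by \eqref{flatk} and \eqref{cubic}, and the third by
Lemma~\ref{l:compare}.
\end{proof}

\subsection{The transition between $u$ and $\psi$}
The space $LX$ is the real interpolation space
$(\dot H^{-1}_e,\dot H^1_e)_{\frac12,1}$. Here $\dot H^1_e=H^1_x$ is the domain
of $H_0^{1/2}$, and $\dot H^{-1}_e$ is its dual under $\la\cdot,\cdot\ra$. The
same space arises from the angular mode $e^{3i\theta}$ in place of
$e^{i\theta}$. We use three consequences of this description.

First, multiplication by a function $b$ is bounded on $H^1_x$, on its dual, and
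hence on $LX$, with norm
$O(\|b\|_{L^\infty}+\|\partial_xb\|_{L^2_x})$. This applies to $v$, $\be$ and
$h_3$.

Second, let $f$ be supported in $r\approx\rho$. Then $f/r$ has size
$O(\rho^{\mp1}\|f\|_{H^1_x})$ in $\dot H^{\pm1}_e$. By a partition of unity and
the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{prod}
\|f_1f_2/r\|_{LX}\les\|f_1\|_{H^1_x}\|f_2\|_{H^1_x}.
\end{equation}

Third, $(\partial_1\mp i\partial_2)(fe^{im\theta})
=(f'\pm mf/r)e^{i(m\mp1)\theta}$, and these operators have symbols of modulus
$|\xi|$. So for $f\in H^1_x$,
\begin{equation}\label{XLX}
\|fe^{2i\theta}\|_X\approx\|f'+2f/r\|_{LX}\approx\|f'-2f/r\|_{LX},\qquad
\|f\|_X\approx\|f'\|_{LX}.
\end{equation}
In particular the first three quantities are comparable to
$\|f'\|_{LX}+\|f/r\|_{LX}$.

\begin{lemma}\label{l:X}
With $(\alpha,\lambda)$ as in Proposition~\ref{p:mod}, we have
$\|\psi\|_{LX}\approx\|u-Q_{\alpha,\lambda}\|_X$.
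\end{lemma}

\begin{proof}
By scaling and rotation we may assume that $Q_{\alpha,\lambda}=Q$. Since
$-\Delta Q=|\nabla Q|^2Q$,
\begin{equation}\label{energy}
2\delta^2=\int\big(|\nabla(u-Q)|^2-|\nabla Q|^2|u-Q|^2\big)\,d\bx\les\|u-Q\|_X^2.
\end{equation}
So both sides in the lemma control $\delta$. From $|v|=|\bar Q|=1$ we get
\[
\hat z=h_1^2\hat z-h_3\big(h_1\hat v_1+\tfrac12|\hat v|^2\big).
\]
As $\|\hat v\|_{H^1_x}\les\delta$, \eqref{prod} gives
$\|\hat z/r\|_{LX}\les\delta$. Now \eqref{vhat} and \eqref{XLX} show that
\[
\|\psi\|_{LX}\approx\|\W\|_{LX}\les\|u-Q\|_X+\delta.
\]
For the converse, let $\chi_\pm=\frac12(1\pm h_3)$. Then \eqref{vhat} implies
\begin{equation}\label{pm}
\Big(\partial_r\pm\frac2r\Big)(\chi_\pm\hat v)
=\chi_\pm\Big(\Re(\bar\psi\be)-\frac2r\hat z\,v\Big)\pm\frac2rh_1^2\hat v.
\end{equation}
The right side is $O(\|\psi\|_{LX}+\delta)$ in $LX$. We apply \eqref{XLX} to
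each component and use $\chi_++\chi_-=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:X}}
The estimate \eqref{X-S} follows from Proposition~\ref{p:l1} and
Lemma~\ref{l:X}.

Since the solution is global, we may let $T_0\to\infty$ in \eqref{test}. Then
the last term disappears, as it is $O(\delta\sqrt{T/T_0})$. The middle term is
$O(\sum_n\|\psi\|_{LE(A_n)})=O(M)$, and $\delta\les M$. Thus
$|\int\phi\mu_j\,dt|\les M[\phi]$, uniformly in $T$. Lemma~\ref{l:ode} now gives
\eqref{X-mod}.

Finally, let $\|u_0-Q\|_X\le\gamma\ll1$. Then $\delta\les\gamma$ by
\eqref{energy}, and $\|u_0-Q\|_{L^\infty}\les\gamma$. By
Proposition~\ref{p:mod}, it follows that $|\alpha(0)|+|\ell(0)|\les\gamma$. The
$X$ norm is invariant under scaling and rotation, and $r\partial_rQ$ and $RQ$
lie in $X$. Therefore
\[
\|Q_{\alpha,\lambda}-Q\|_X\les|\alpha|+|\ell|.
\]
So $M\les\gamma$, and \eqref{X-S} and \eqref{X-mod} give
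$\|u(t)-Q\|_X\les\gamma$.

For the continuity, note that $\psi\in C(\R;LX)$, because $\psi\in C(\R;L^2)$
and $\sum_k\|P_k\psi\|_{L^\infty_tL^2}<\infty$. We use \eqref{pm} with the fixed
soliton $Q$. By \eqref{prod} and the continuity of $\hat v$ and $\be$ recalled
in Section~\ref{s:gauge}, its right side is continuous in $t$ with values in
$LX$. Hence $u-Q\in C(\R;X)$ by \eqref{XLX}. \qed

\end{document}
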